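# Sharp height bounds for multivariate residues and polynomial division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sombra and Yger bounded the height of global residues by a quantity quadratic in the Bézout number, and left open whether this is necessary. We prove a bound in which one of the two Bézout factors is replaced by the sum of the degrees. It also applies to local residues. We then prove an arithmetic membership theorem for complete intersections and an arithmetic Briançon–Skoda theorem for arbitrary ideals. Their bounds have the same order as those in the sharp arithmetic Nullstellensatz, and one denominator works for all dividends. In each problem, the dependence on the height of the equations is optimal up to a factor polynomial in the number of variables.

## 1. Results

For a polynomial or polynomial differential form $P$, let $\|P\|$ be the sum of the absolute values of its coefficients, and put $h(P)=\log\|P\|$. We write $\mathrm m(P)$ for the logarithmic Mahler measure. All constants implied by $O(\cdot)$ are absolute. Throughout, $x=(x_1,\dots,x_n)$, and $f_1,f_2,\ldots\in\mathbb Z[x]$ are nonconstant, of degrees $d_1,d_2,\dots$.

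### Residues

Let $X\subset\mathbb A^n$ be a variety over $\mathbb Q$ of pure dimension $r\ge1$, degree $\delta$ and canonical height $\hat h(X)$, as in [DKS, SY]. Let $Z$ be any Galois-stable set of isolated points of $X\cap V(f_1,\dots,f_r)$. The intersection may also have components of positive dimension. Let $f_0\in\mathbb Z[x]$ have degree $d_0\geq0$ and no zero on $Z$. For a polynomial $r$-form $\tau$ and $\alpha\in\mathbb N^r$, put
$$\rho_\alpha(\tau)=\sum_{\xi\in Z}\operatorname{Res}_{X,\xi}\begin{bmatrix}\tau/f_0\\ f_1^{\alpha_1+1},\dots,f_r^{\alpha_r+1}\end{bmatrix}.$$
Set
$$D=\delta\prod_{i=1}^r d_i,\qquad \sigma=(n-r)\delta+\sum_{i=1}^r d_i,\qquad \kappa=\frac{\hat h(X)}{\delta}+\sum_{i=1}^r\frac{h(f_i)}{d_i}+n\log(n+1),$$
$$B=D\big((\sigma+d_0)\kappa+h(f_0)\big).$$

**Theorem A.** *There are positive integers $a$ and $b_e$ $(e\ge0)$, with $\log a=O(B)$ and $\log b_e=O(B+eD\kappa)$, that have the following property. For every $\alpha$ and every $\tau$ with integer coefficients and degree at most $e$,*
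$$a^{|\alpha|+r}\,b_e\,\rho_\alpha(\tau)\in\mathbb Z,\qquad \log|\rho_\alpha(\tau)|\le h(\tau)+O\big((|\alpha|+r)B+eD\kappa\big).$$

The best previous bounds are those of Sombra and Yger [SY, Theorem 1.1 and §6]. They treat the full sum over a complete intersection, and have $D^2\kappa$ where Theorem A has $\sigma D\kappa$. Their bound for general $X$ also has a factor $\binom nr$. They remark that the quadratic dependence does not seem optimal, but leave the question open.

For example, take $X=\mathbb A^n$, equations of degree $d$ and height $h$, and the residue of $dx_1\wedge\dots\wedge dx_n$. The height bound drops from $n^{O(1)}d^{2n-1}(h+d)$ to $n^{O(1)}d^{n}(h+d)$.

### Division

Let $I=(f_1,\dots,f_s)\subset\mathbb C[x]$. A bar denotes integral closure. Thus $g\in\overline{I^k}$ at a point $\xi$ means that $|g|/\max_i|f_i|^k$ is bounded near $\xi$.

**Theorem B.** *Let $s\le n$, $D=d_1\cdots d_s$ and $\kappa=\sum_i h(f_i)/d_i+n\log(n+1)$. There is a positive integer $a$, with $\log a=O(sD\kappa)$, that has the following property. Let $g\in\mathbb Z[x]$ have degree $e$. Suppose that at each $\xi\in V(I)$ at least one of these conditions holds:*

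1. *$V(I)$ has codimension $s$ at $\xi$, and $g\in I\mathcal O_\xi$;*
2. *$g\in\overline{I^s}\mathcal O_\xi$.*

*Then $ag=\sum_i q_if_i$ with $q_i\in\mathbb Z[x]$ and*
$$\deg(q_if_i)\le e+2sD,\qquad h(q_i)\le h(g)+O\big(sD\kappa+(e+snD)\log(2nD)\big).$$

If $I$ is a complete intersection, the theorem applies to every $g\in I\cap\mathbb Z[x]$. No hypothesis of reducedness, and none at infinity, is needed. In particular, $a$ then annihilates the whole torsion subgroup of $\mathbb Z[x]/(f_1,\dots,f_s)$. Note also that $\deg g$ is never multiplied by the heights of the $f_i$.

**Theorem C (arithmetic Briançon–Skoda theorem).** *Let $s$ be arbitrary, $d_i\le d$ and $h(f_i)\le h$. Put $\mu=\min(s,n)$ and $\Lambda=n^3d^\mu(h+\log s+nd)$. There is a positive integer $a$ with $\log a=O(\Lambda)$ such that every $g\in\overline{I^\mu}\cap\mathbb Z[x]$ of degree $e$ satisfies $ag=\sum_i q_if_i$, with $q_i\in\mathbb Z[x]$ and*
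$$\deg(q_if_i)\le e+4nd^\mu,\qquad h(q_i)\le h(g)+O\big(\Lambda+en\log(2d)\big).$$

Degree bounds of this order were known. See [DFGS] for complete intersections, and [EL, H, AG, AW] for Briançon–Skoda and mixed conditions. The new assertions are the height bounds.

For the Nullstellensatz, which is the case $g=1$, sharp height bounds are due to Krick, Pardo and Sombra [KPS] and to D'Andrea, Krick and Sombra [DKS], following work of Philippon and of Berenstein and Yger [BY]. Their constants in that case are better than ours. To my knowledge, the previous height bounds for membership in arbitrary complete intersections [E1, KP], and for the Briançon–Skoda problem with finite zero set [E2], involve $d^{cn}$ with $c>1$. For general ideals, the degree bounds and Cramer's rule give a factor of order $(e+d^n)^n$.

### Methods

For Theorem A we restrict the map $f$ to the preimage of a generic line, and estimate a Taylor series at every place of $\mathbb Q$. This follows the strategy of the quantitative Eisenstein theorem of Dwork, Robba, Schmidt and van der Poorten (see [BB]). That theorem, applied directly, would again give $D^2$. We use instead a separation estimate that handles wild ramification without loss. It is based on the discriminant function of Gabber and Lütkebohmert [L]; see also [CTT, BN].

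For Theorem B we prove a division formula on the image of Jelonek's map $(x,z)\mapsto(x,zf(x))$ [J]. The use of duality on a Rees algebra goes back to Lipman and Sathaye [LS]. Our formula depends on a linear projection, but only through Koszul relations. We may therefore choose a different projection at each place. Theorem C uses both A and B.

## 2. Preliminaries

We use two results from arithmetic intersection theory.

**(P) Arithmetic Perron theorem** [DKS, Theorem 0.4]. Let $V\subset\mathbb A^M$ be irreducible over $\mathbb Q$, of dimension $k$. Suppose that nonconstant integer polynomials $q_0,\dots,q_k$ map $V$ onto a dense subset of a hypersurface. Put $\Pi=\deg V\prod_j\deg q_j$. The primitive irreducible equation $E$ of this hypersurface satisfies $\deg E\le\Pi$ and
$$h(E)\le\Pi\Big(\frac{\hat h(V)}{\deg V}+\sum_j\frac{h(q_j)}{\deg q_j}+O(M\log(M+1))\Big).$$
Taking the product of $V$ with an affine space changes neither its degree nor its height [DKS, Lemma 3.16].

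**(Ch)** In the notation of Theorem B, let $\Gamma\subset\mathbb P^{n+s}$ be the closure of the graph of $(f_1,\dots,f_s)$. Then $\deg\Gamma\le D$, and its primitive Chow form satisfies $h(\mathrm{Ch}_\Gamma)=O(D\kappa)$. This follows from the arithmetic Bézout inequality applied to the equations $w_i=f_i(x)$, and the comparison of the canonical height with the height of the Chow form [DKS, Corollary 2.61 and Proposition 2.39].

We also use that each coefficient of a polynomial $P$ in $M$ variables has modulus at most $(M+1)^{\deg P}\exp\mathrm m(P)$.

The following standard lemma says that traces of integral forms are integral.

**Lemma 1.** *Let $A$ be a discrete valuation ring of characteristic zero, with derivations $\partial_1,\dots,\partial_k$. Let $A'$ be its integral closure in a finite field extension, or a localization of that closure at a maximal ideal. Let $\mathfrak d$ be the different. Then $\det(\partial_i\zeta_j)\in\mathfrak d^{-1}$ for all $\zeta_1,\dots,\zeta_k\in A'$.*

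*Proof.* By the quotient rule, it suffices to treat the integral closure. Present it as a quotient of $A[T_1,\dots,T_l]$, with $T_j\mapsto\zeta_j$ for $j\le k$. Both rings are regular, so the kernel is locally generated by $l$ polynomials. If $M$ is their Jacobian matrix, then $\det M$ locally generates $\mathfrak d$ [K1, §10].

Differentiating these relations shows that $(\partial_iT_j)_{j,i}$ is $M^{-1}$ times an integral matrix. By Jacobi's identity, every minor of $M^{-1}$ is an integral element divided by $\det M$. The Cauchy–Binet formula gives the result. ∎

## 3. Separating the zeros of a function on a $p$-adic curve

Let $\mathcal C$ be a smooth projective curve, possibly disconnected, over a field $K$ of characteristic zero. Let $t:\mathcal C\to\mathbb P^1$ be finite. For a discrete valuation $\nu$ of $K(t)$, put
$$\operatorname{disc}_\nu=\sum_b n_b\,\nu_b(\mathfrak d_b).$$
Here $\nu_b$ runs over the extensions of $\nu$ to the function fields of the components of $\mathcal C$, with local degree $n_b$ and different $\mathfrak d_b$. For $\nu=\operatorname{ord}_{t_0}$, this equals $\sum_{t(P)=t_0}(e_P-1)$, where $e_P$ is the ramification index at the geometric point $P$.

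**Proposition 2.** *Let $K/\mathbb Q_p$ be finite. Let $\mathcal D\in\mathcal O_K[t]$ be nonzero, with lowest nonzero coefficient $\gamma$. Suppose that, over every finite extension of $K$, we have $\operatorname{disc}_\nu\le\nu(\mathcal D)$ for the Gauss valuation and for all $\operatorname{ord}_{t_0}$ with $t_0\neq\infty$.*

*If $\varepsilon<|\gamma|$, then, after a finite extension of $K$, distinct zeros of $t$ lie in distinct connected components of the analytic space $\{|t|\le\varepsilon\}$.*

*Proof.* Mark the zeros, poles and ramification points of $t$. After enlarging $K$, choose a split, regular, strictly semistable model in which the marked points extend to disjoint sections. Let $\varpi$ be a uniformizer.

Let $\mathcal G$ be the dual graph, with edges of length $-\log|\varpi|$ and an infinite leg for each marked point. A vertex $v$ corresponds to a component $E_v$ of the special fibre, of genus $g_v$.

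Define two functions $\phi,\psi$ on $\mathcal G$, affine on each edge and leg. At $v$, they are $-\log|\varpi|$ times the orders along $E_v$ of $t$ and of $dt/t$, respectively. Here $dt/t$ is viewed as a section of the relative dualizing sheaf. On the leg of $P$, their slopes are $\operatorname{ord}_Pt$ and $1+\operatorname{ord}_P(dt/t)$. The Berkovich curve retracts continuously onto $\mathcal G$, completed by the marked points, and $-\log|t|$ is the pullback of $\phi$ [BPR].

Intersect the divisors of $t$ and $dt/t$ with $E_v$, and use adjunction. This gives
$$\sum\text{outgoing slopes of }\phi\text{ at }v=0,\qquad \sum\text{outgoing slopes of }\psi\text{ at }v=2g_v-2+\operatorname{val}(v).\tag{1}$$

On the legs of zeros and poles, $\psi$ is constant. Call the other legs *flat*. On the flat leg of $P$, we have $\phi=-\log|t(P)|$, and $\psi$ has slope $e_P$. Also $\psi\ge0$, because at the generic point of $E_v$ the function $t$ is a power of $\varpi$ times a unit. After a further extension and subdivision, we may assume that $\phi$ crosses the level $0$ only at vertices.

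If $\lambda$ is not the value of $\phi$ at a vertex, put
$$\Psi(\lambda)=\sum_{\phi(b)=\lambda}m_b\,\psi(b)\ \ge0,$$
where $m_b$ is the absolute value of the slope of $\phi$ at $b$. By the first identity in (1), $\Psi$ extends to a continuous piecewise affine function. Its derivative is the sum of the slopes of $\psi$ at the points $b$, taken in the direction of increasing $\phi$. Summing the second identity in (1) over the vertices above level $\lambda$ therefore gives
$$\Psi'(\lambda)=\sum_{0<|t(P)|<\exp(-\lambda)}(e_P-1)-\sum_{\phi(v)>\lambda}\big(2g_v-2+\operatorname{val}'(v)\big),\tag{2}$$
where $\operatorname{val}'$ omits flat legs.

Consider a connected component of $\{\phi>\lambda\}$ containing a vertex. Suppose it has $k$ legs at zeros of $t$ and $l$ boundary points. It contributes at least $k+l-2$ to the last sum in (2). By (1), $k=0$ if and only if $l=0$. They cannot both vanish, since every component of $\mathcal C$ contains a zero of $t$. So each contribution is nonnegative, and it is at least $1$ if $k\ge2$.

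Now suppose that two zeros lie in one component of $\{|t|\le\varepsilon\}$. Then the last sum in (2) is at least $1$ for $0<\lambda<-\log\varepsilon$. Integrating (2) and using $\Psi\ge0$, we get
$$-\log\varepsilon\le\Psi(0)+\sum_{t_0\ne0}\operatorname{ord}_{t_0}(\mathcal D)\log^+\frac1{|t_0|}.\tag{3}$$

It remains to bound $\Psi(0)=\sum_{\phi(v)=0}m_v^+\psi(v)$, where $m_v^+$ is the sum of the positive outgoing slopes of $\phi$ at $v$. If $m_v^+>0$, the reduction of $t$ on $E_v$ is nonconstant, of degree $m_v^+$. Hence $E_v$ defines an extension $\nu_v$ of the Gauss valuation $\nu_G=-\log|\cdot|$, and $m_v^+\le n_v$.

Choose a local function $\zeta$ such that $d\zeta$ generates the relative differentials at the generic point of $E_v$. By Lemma 1,
$$\psi(v)=\nu_v(dt/d\zeta)\le\nu_v(\mathfrak d_v).$$
Thus $\Psi(0)\le\operatorname{disc}_{\nu_G}\le\nu_G(\mathcal D)$. By Jensen's formula, the right side of (3) is at most $-\log|\gamma|$. This contradicts $\varepsilon<|\gamma|$. ∎

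## 4. Proof of Theorem A

The residue, $D$ and $D\kappa$ are additive over the $\mathbb Q$-irreducible components of $X$, and $\sigma$ does not increase on passing to a component. We may therefore assume that $X$ is irreducible over $\mathbb Q$ and that $Z\ne\emptyset$.

Then $y=(f_1,\dots,f_r)$ makes $\mathbb Q(X)$ a finite extension of $\mathbb Q(y)$, of degree at most $D$. Write $\operatorname{Nm}$ for its norm.

### 4.1. Elimination

**Lemma 3.** *Let $q\in\mathbb Z[\lambda,x]$ be nonzero, of degree at most $k\ge1$, where $\lambda$ consists of $O(n)$ parameters. There is a nonzero $c\in\mathbb Z[y]$ such that $c\operatorname{Nm}(q)\in\mathbb Z[y,\lambda]$ has height $O(D(k\kappa+h(q)))$.*

*Proof.* With new parameters $\lambda'_j$, the element $\tilde q=q+\sum_j\lambda'_jx_j$ is primitive for the field extension. So the primitive irreducible relation among $y,\lambda,\lambda',\tilde q$ has the form $c(y)\operatorname{Nm}(T-\tilde q)$. Apply (P), and then set $T=0$ and $\lambda'=0$. ∎

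Reorder the variables so that $x_1,\dots,x_r$ are algebraically independent on $X$. For $j>r$, let $P_j(x_1,\dots,x_r,x_j)$ be the primitive irreducible relation on $X$. By (P), it has degree at most $\delta$ and height $O(\delta\kappa)$. For each $r$-element subset $S\subset\{1,\dots,n\}$, put
$$J=\det\frac{\partial(f_1,\dots,f_r,P_{r+1},\dots,P_n)}{\partial x},\qquad J_S=\det\frac{\partial(x_S,P_{r+1},\dots,P_n)}{\partial x}.$$
These polynomials have degree at most $\sigma$ and height $O(\sigma\kappa)$. In $\mathbb Q(X)$ we have $J\neq0$ and $dx_S/df=J_S/J$, where $df=df_1\wedge\dots\wedge df_r$.

To treat all $\tau$ at once, introduce two groups $\lambda,\mu$ of $n$ parameters, and put
$$\tau^*=\sum_{S,\ |\beta|\le e}\lambda^\beta\mu^Sx^\beta dx_S,\qquad G^*=\sum_{S,\ |\beta|\le e}\lambda^\beta\mu^Sx^\beta J_S,$$
where $\mu^S=\prod_{j\in S}\mu_j$. Apply Lemma 3 to
$$\lambda_0+\sum_j\lambda_jx_j,\qquad J,\qquad f_0,\qquad Tf_0J-G^*.$$
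Call the resulting multipliers $c_0,c_1,c_2,c_3$. Since $c_0$ is a coefficient of $c_0\operatorname{Nm}(\lambda_0+\sum\lambda_jx_j)$, it has height $O(D\kappa)$. Hence
$$\mathcal D(y)=c_0^\sigma\cdot c_1\operatorname{Nm}(J)\cdot c_2\operatorname{Nm}(f_0)\in\mathbb Z[y]\setminus\{0\}$$
has height $O(B)$. The polynomial $c_3\operatorname{Nm}(Tf_0J-G^*)$ has height $O(B+eD\kappa)$.

### 4.2. A generic line

Substitute $y=tu$, and put $\mathbf u=(u,\lambda,\mu)$ and $\Bbbk=\mathbb Q(\mathbf u)$. Let $\mathcal C$ be the smooth projective curve over $\Bbbk$ with function field $\mathbb Q(X)(t,\lambda,\mu)$, in which $u_i=f_i/t$.

**Lemma 4.** *Let $K\supset\Bbbk$ be a field, and let $\nu$ be a discrete valuation of $K(t)$ that is nonnegative on $\mathbb Z[u,t]$. Then $\operatorname{disc}_\nu\le\nu(\mathcal D(tu))$ for the map $t:\mathcal C_K\to\mathbb P^1$.*

*Proof.* Fix an extension $\nu_b$ and pass to completions. The point $x$ generates the local field extension. It is a zero, with Jacobian $J$, of the system $(f_i-tu_i,P_j)$, which has integral coefficients. Let $\Delta(x,x')$ be a Bezoutian of this system, that is, the determinant of a matrix of divided differences. Then $\Delta(x,x)=J$, and $\Delta(x,\iota x)=0$ for every other conjugate $\iota x$. Consequently, for every element $w$ of the local field,
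$$wJ=\sum_\iota\iota(w)\,\Delta(x,\iota x).$$
If $x$ is integral and $w\in\mathfrak d_b^{-1}$, the right side is an integral combination of the integral traces $\operatorname{Tr}(wx^\beta)$. Thus $\nu_b(\mathfrak d_b)\le\nu_b(J)$ in this case.

If $x$ is not integral, let $x_j$ have least valuation, and apply the same argument in the chart with coordinates $1/x_j$ and $x_i/x_j$. The new Jacobian is $\pm Jx_j^{n+1-\sigma'}$, where $\sigma'\le\sigma$ is the sum of the degrees of the system. In both cases,
$$\nu_b(\mathfrak d_b)\le\nu_b(J)+\sigma\,l_b,\qquad l_b=\max\big(0,-\nu_b(x_1),\dots,-\nu_b(x_n)\big).$$
Gauss's lemma, applied to the integral polynomial $c_0\operatorname{Nm}(\lambda_0+\sum\lambda_jx_j)$, gives $\sum_b n_bl_b\le\nu(c_0)$. Hence $\operatorname{disc}_\nu\le\nu(c_0^\sigma\operatorname{Nm}J)\le\nu(\mathcal D)$. ∎

Let $\Sigma$ be the set of geometric points of $\mathcal C$ at which $t=0$ and $x\in Z$. It is defined over $\Bbbk$. Consider the function
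$$\varphi=\frac{t^r\tau^*}{f_0\,df}=\frac{t^rG^*}{f_0J}.$$

**This function is regular at $\Sigma$.** Indeed, at such a point the $x_j$ have expansions in some ring $\overline\Bbbk[[t^{1/m}]]$. The derivations $\partial/\partial u_i=t\,\partial/\partial y_i$ preserve this ring. Therefore it contains $t^r dx_S/df=\det(\partial x_S/\partial u)$.

Near $Z$, the map $f$ is a finite branched covering of a small complex polydisc. The trace of $\tau/f_0$ under this covering is $\sum_\alpha\rho_\alpha(\tau)y^\alpha dy$, by the definition of the residue and Cauchy's formula. So the sum of all Puiseux expansions of $\varphi$ at $\Sigma$ is
$$\sum_{j\ge0}R_j(\mathbf u)\,t^{j+r},\qquad R_j=\sum_{|\alpha|=j,\ |\beta|\le e,\ S}\rho_\alpha(x^\beta dx_S)\,u^\alpha\lambda^\beta\mu^S.\tag{4}$$
More precisely, this holds at every complex point $\mathbf u$ with algebraically independent coordinates. The sum of the expansions has coefficients in $\Bbbk$. It follows that $R_j\in\mathbb Q[\mathbf u]$, and that (4) is a formal identity.

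In $c_3\operatorname{Nm}(Tf_0J-G^*)$, replace $y$ by $tu$ and $T$ by $t^{-r}T$. Multiply by a power of $t$ to obtain $E\in\mathbb Z[\mathbf u][t,T]$ not divisible by $t$. Then $E$ is a nonzero $\Bbbk(t)$-multiple of the characteristic polynomial of $\varphi$, and $h(E)=O(B+eD\kappa)$.

Let $\gamma(u)$ be the lowest nonzero coefficient of $\mathcal D(tu)$ as a polynomial in $t$. Let $\gamma'(\mathbf u)$ be the leading coefficient of $E(0,T)$. Define $a$ and $b_e$ to be the contents of $\gamma$ and $\gamma'$. They have the asserted sizes, and $a$ does not depend on $e$.

### 4.3. Local estimates

Fix a place of $\mathbb Q$. Specialize $\mathbf u$ to algebraically independent elements of absolute value $1$, in $\mathbb C$ or in a finite extension of $\mathbb Q_p$. Choose
$$\varepsilon<|\gamma|/\|\mathcal D\|\quad\text{at }\infty,\qquad\qquad \varepsilon<|\gamma|,\ \ \varepsilon\in p^{\mathbb Q}\quad\text{at }p.$$
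Then $\mathcal D(tu)\ne0$ for $0<|t|\le\varepsilon$. Above this punctured disc, $x$ is finite, $Jf_0\ne0$, and $t$ is unramified.

Distinct zeros of $t$ lie in distinct components of $\{|t|\le\varepsilon\}$. Over $\mathbb C$, this is the classification of coverings of a punctured disc. At $p$, it follows from Lemma 4 and Proposition 2.

Let $U$ be the union of the components meeting $\Sigma$. It is finite and flat over the disc, and $\varphi$ is analytic on it. Let $A(t,T)$ be the monic characteristic polynomial of $\varphi$ on $U$. Then
$$E=AA',$$
where $A$ and $A'$ are polynomials in $T$ with analytic coefficients. The leading coefficient of $A'(0,T)$ is $\gamma'$. The sum of the roots of $A$ is the series (4).

**At a prime $p$.** The Gauss norm with radii $(\varepsilon,1)$ is multiplicative. It is at most $1$ for $E$ and at least $|\gamma'|$ for $A'$, so it is at most $1/|\gamma'|$ for $A$. Letting $\varepsilon\to|\gamma|$, we obtain
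$$|\gamma^{j+r}\gamma'R_j|\le1$$
at our point $\mathbf u$. Choose $\mathbf u$ with sufficiently general reduction that it realizes the Gauss norms of $\gamma$, $\gamma'$ and $R_j$. Then $a^{j+r}b_eR_j$ has $p$-integral coefficients. As $p$ is arbitrary, the integrality assertion follows.

**At infinity.** The functions $\mathrm m(A(t,\cdot))$ and $\mathrm m(A'(t,\cdot))$ are subharmonic in $t$, and their sum is at most $h(E)$. The first is nonnegative. The second is at least $\log|\gamma'|$ at $t=0$. Hence the mean of the first on $|t|=\varepsilon$ is at most $\log(\|E\|/|\gamma'|)$.

By the Poisson inequality, the first function is at most three times this bound on $|t|\le\varepsilon/2$. This bounds every root of $A$ there. Cauchy's inequality now gives
$$|R_j(\mathbf u)|\le D\Big(\frac{\|E\|}{|\gamma'(\mathbf u)|}\Big)^3\Big(\frac{2\|\mathcal D\|}{|\gamma(u)|}\Big)^{j+r}$$
for almost every $\mathbf u$ on the unit torus.

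Take logarithms and integrate. Since $\mathrm m(\gamma),\mathrm m(\gamma')\ge0$, we get $\mathrm m(R_j)\le O((j+r)B+eD\kappa)$. The polynomial $R_j$ has degree at most $j+e+r$ in at most $3n$ variables. So the logarithms of the moduli of its coefficients satisfy a bound of the same form. Theorem A follows by linearity in $\tau$. ∎

## 5. A division formula on the Rees cone

We now use the notation and hypotheses of Theorem B, with $g\ne0$. Put $d=\max d_i$ and $N=e+s(D+d-1)$. For $\zeta=(\zeta_0,\dots,\zeta_n)$ and $x_j=\zeta_j/\zeta_0$, put
$$F_i(\zeta)=\zeta_0^df_i(x),\qquad G(\zeta)=\zeta_0^Ng(x).$$
Let $W\subset\mathbb A^{n+1+s}$ be the closure of the image of
$$(\zeta,z)\longmapsto(\zeta,w)=(\zeta,zF(\zeta)).$$
This map is an isomorphism over $\{F\ne0\}$, so $\dim W=n+2$.

Put $\theta=\zeta_0^{d-1}z$. Then $(\zeta,w)=\zeta_0(1,x,\theta f(x))$. Thus $W$ is the cone over a projective variety $\mathbb PW$ with birational coordinates $(x,\theta)$. We record two facts about it.

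* **We have $\deg W\le sD$.** After row reduction, a general zero-dimensional linear section of $\mathbb PW$ is given by $n+1-s$ affine equations in $x$ and $s$ equations $\theta f_i(x)=l_i(x)$, with $l_i$ affine. The bihomogeneous Bézout bound is $\sum_iD/d_i$.
* **On the normalization of $W$, every pole of $\theta$ has order at most $D$.** On the normalization of $\mathbb PW$, the polar divisor has the same degree as a general level set $\{\theta=c\}$. That level set is the closure of the graph of $cf$, which has degree at most $D$.

### 5.1. Regular forms

We use the dualizing module $\omega_W$, realized as the module of *regular* top-degree rational forms [K2]. It has the following standard properties.

* Membership in $\omega_W$ can be checked at points of codimension one.
* Forms without poles on the normalization are regular.
* Where $W$ is a complete intersection, the Poincaré residue generates $\omega_W$.
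* Under a finite map $\pi:W\to\mathbb A^{n+2}$, the trace of a regular form is a polynomial form.

For a regular form $\eta$, write $\operatorname{Res}[\eta;\pi]$ for the value of the polynomial $\operatorname{Tr}_\pi(\eta)/dy$ at $y=0$. Clearly $\operatorname{Res}[\pi_i\eta;\pi]=0$. When both maps are finite, we also have
$$\operatorname{Res}[\pi_0'\eta;\pi_0\pi_0',\pi_1,\dots,\pi_{n+1}]=\operatorname{Res}[\eta;\pi_0,\pi_1,\dots,\pi_{n+1}].\tag{5}$$
To see this, evaluate the two trace polynomials at $(0,y')$, with $y'$ general. Both values equal the sum of all residues of $\eta/(\pi_0\,d\pi_1\cdots d\pi_{n+1})$ on the normalization of the affine curve $(\pi_1,\dots,\pi_{n+1})=y'$. So they agree for all $y'$.

**Lemma 5.** *The forms $\eta_k=Gz^k\,d\zeta\wedge dz$, for $0\le k<s$, are regular on $W$.*

*Proof.* Let $Y$ be a prime divisor of $W$. If $F$ does not vanish identically on $Y$, then $z$ is regular there and the claim is clear.

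Suppose that $\zeta_0$ vanishes on $Y$. Then $\theta'=\zeta_0^D\theta$ is regular along every divisor above $Y$ in the normalization. So is
$$\eta_k=G\,\zeta_0^{-(k+1)(D+d-1)}\,\theta'^k\,d\zeta\wedge d\theta',$$
because $\zeta_0^{s(D+d-1)}$ divides $G$.

In the remaining case, $F$ vanishes on $Y$ and $\zeta_0$ does not. Since $\dim Y=n+1$, some $w_i$, say $w_1$, does not vanish identically on $Y$. Choose a point of $Y$ with $\zeta_0w_1\ne0$, lying over $\xi\in V(I)$. Near this point, $1/z=F_1/w_1$ is regular.

*Suppose condition 1 holds at $\xi$.* Consider the $s-1$ equations $w_1F_j=w_jF_1$, for $j\geq2$. Near the chosen point, they define $W$ away from $\{F=0\}$, and their zero set meets $\{F=0\}$ in dimension $n+1$. Hence they define a generically reduced complete intersection, which must be $W$. Up to sign, its Poincaré residue is
$$F_1^{1-s}\,d\zeta\wedge dw_1=w_1^{2-s}z^{s-2}\,d\zeta\wedge dz.$$
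Locally $G\in(F_1,\dots,F_s)$, so $Gz$ is a regular function. Since $Gz^k=(Gz)(1/z)^{s-1-k}z^{s-2}$, the form $\eta_k$ is regular.

*Suppose condition 2 holds at $\xi$.* Let $\nu$ be the valuation of a divisor above $Y$ in the normalization. Then $\nu(z)<0$ and $\nu(F_i)\ge-\nu(z)$ for all $i$. Therefore $\nu(G)\ge-s\nu(z)$, and $Gz^{k+1}$ is regular along this divisor.

The form $d\zeta\wedge dz/z$ has at most a simple pole there. Its residue is a multiple of the restriction of $d\zeta$. This restriction is zero, because $\zeta$ maps the divisor into the proper subvariety $V(F)$. So $\eta_k$ has no pole. ∎

### 5.2. The formula

Let $\chi=(\chi_0,\dots,\chi_n)$ be new variables. Write
$$F(\zeta)-F(\chi)=H(\zeta,\chi)(\zeta-\chi),$$
using the usual divided differences. The entries of $H$ are integer forms of degree $d-1$, and $\sum_j\|H_{ij}\|\le d\|f_i\|$. For a column $T=(T_1,\dots,T_s)$, put
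$$M(T)=\begin{pmatrix}\mathrm{Id}_{n+1}&0\\ zH&T\end{pmatrix}.$$

Let $\mathrm{Ch}_W$ be the primitive Chow form of $\mathbb PW$. Call a complex matrix $u$ of size $(n+2)\times(n+1+s)$ *admissible* if $\mathrm{Ch}_W(u)\ne0$. Equivalently, the linear map $u:W\to\mathbb A^{n+2}$ is finite. Denote its rows by $u_0,\dots,u_{n+1}$. Write
$$\det(uM(T))=\sum_iT_i\,\Delta_i(\zeta,z,\chi).$$
A maximal minor of $M(T)$ uses at most $s$ of the lower rows, and one of these must supply the last column. Hence $\deg_z\Delta_i\le s-1$. By Lemma 5, for admissible $u$ the expressions
$$S_i(y,\chi)=\frac{\operatorname{Tr}_u(G\Delta_i\,d\zeta\wedge dz)}{dy},\qquad Q_i^u(\chi)=S_i\big(u(\chi,0),\chi\big)$$
are polynomials. They are homogeneous of degree $N-d$, as one sees by giving $\zeta,\chi,y$ weight $1$ and $z$ weight $1-d$.

**Proposition 6.** *We have $G=\sum_iQ_i^uF_i$. Modulo the $\mathbb C[\chi]$-module generated by the Koszul relations $F_i\mathbf e_j-F_j\mathbf e_i$, the vector $Q^u$ is independent of the admissible matrix $u$.*

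*Proof.* Put $\Phi(\zeta,z)=u(\zeta,zF(\zeta))$. Then
$$\Phi(\zeta,z)-\Phi(\chi,z')=uM(F(\chi))\binom{\zeta-\chi}{z-z'}.$$
Take $(\chi,z')$ general. On the fibre through this point, $\det(uM(F(\chi)))$ vanishes except at $(\chi,z')$ itself, where it equals the Jacobian of $\Phi$. Summing over the fibre gives
$$\sum_iF_i(\chi)\,S_i(\Phi(\chi,z'),\chi)=G(\chi).$$
This is a polynomial identity. Setting $z'=0$ proves the first assertion.

Any two admissible matrices can be joined through admissible matrices by changing one row at a time, passing through a general matrix. Permuting rows does not change $Q^u$. So it suffices to consider an admissible $u'$ obtained from $u$ by replacing $u_0$ with $u_0'$.

Let $v=(\zeta-\chi,w)$, $\pi_i=u_iv$ and $\pi_0'=u_0'v$. Then
$$\sum_iT_iQ_i^u=\operatorname{Res}[G\det(uM(T))\,d\zeta\wedge dz;\ \pi_0,\dots,\pi_{n+1}].$$
Let $\tilde u$ have rows $u_0,u_0',u_1,\dots,u_{n+1}$. We compute $\det(\tilde u\,[v\mid M(T)])$ in two ways. Expansion along the first column gives
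$$\pi_0\det(u'M(T))-\pi_0'\det(uM(T))+\sum_{i\ge1}\pi_iC_i,\qquad\deg_zC_i\le s-1.$$
On the other hand, column operations replace $v$ by $(0,zF(\chi))$. The determinant is therefore alternating and bilinear in $F(\chi)$ and $T$. It equals
$$\sum_{i<j}\big(F_i(\chi)T_j-F_j(\chi)T_i\big)C_{ij},\qquad\deg_zC_{ij}\le1+(s-2).$$

Multiply both expressions by $G\,d\zeta\wedge dz$. All the resulting forms are regular by Lemma 5. Take residues with respect to $(\pi_0\pi_0',\pi_1,\dots,\pi_{n+1})$. By (5),
$$Q^{u'}-Q^u=\sum_{i<j}K_{ij}(\chi)\,(F_i\mathbf e_j-F_j\mathbf e_i),$$
where $K_{ij}$ is the residue of $GC_{ij}\,d\zeta\wedge dz$.

Finally, the map $(\pi_0\pi_0',\pi_1,\dots,\pi_{n+1},\chi)$ is finite on $W\times\mathbb A^{n+1}$, since its components are homogeneous and vanish together only at the origin. Taking traces under this map shows that each $K_{ij}$ is a polynomial. ∎

## 6. Proof of Theorem B

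Let $v=(\zeta,w)\in W$ and $y=uv$. If $v_j\ne0$, the matrix $u-v_j^{-1}y\,\mathbf e_j^{\mathsf T}$ annihilates $v$. Hence
$$\mathrm{Ch}_W\big(u-v_j^{-1}y\,\mathbf e_j^{\mathsf T}\big)=0.\tag{6}$$

The matrix $\hat u$ with rows $y_0u_i-y_iu_0$, for $1\le i\le n+1$, also annihilates $v$. Let $R(\hat u,\Theta)$ be the value of $\mathrm{Ch}_\Gamma$ at $\hat u$ with its last $s$ columns multiplied by $\Theta$. Since $v=\zeta_0(1,x,\theta f(x))$ on a dense open set, there we have
$$R(\hat u,\theta)=0.\tag{7}$$

Let $R_*$ be the leading coefficient of $R$ in $\Theta$. It is a nonzero integer form of degree at most $(n+1)D$ in the entries of $\hat u$. Let $a_0$ be its content, and put $a=a_0^s$. By (Ch), $h(R)=O(D\kappa)$ and $\log a=O(sD\kappa)$. The integer $a$ does not depend on $g$.

Let $\mathcal V$ be the rational vector space of $s$-tuples of forms of degree $N-d$. Let $\mathcal K\subset\mathcal V$ be spanned by the monomial multiples of the Koszul relations that have this degree. By Proposition 6, the class $[Q]$ of $Q^u$ in $(\mathcal V/\mathcal K)\otimes\mathbb C$ does not depend on $u$. Taking $u$ rational shows that $[Q]$ is rational.

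### 6.1. Finite places

Take $u$ with algebraically independent entries. For a prime $p$, let $A=\mathbb Z[u,y]_{(p)}$.

The element $\mathrm{Ch}_W(u)$ is a unit of $A$. Expanding (6) in powers of $1/v_j$ shows that every $\zeta_j$ is integral over $A$. The polynomial $R_*(\hat u)\in\mathbb Z[u,y]$ still has content $a_0$, as the specialization $y=(1,0,\dots,0)$ shows. So (7) implies that $a_0\theta$ is integral over $A$. For $k<s$,
$$a\eta_k=a_0^{s-k-1}\,G\zeta_0^{-(k+1)(d-1)}\,(a_0\theta)^k\,d\zeta\wedge d(a_0\theta),$$
and $G\zeta_0^{-(k+1)(d-1)}\in\mathbb Z[\zeta]$. Apply Lemma 1 with the derivations $\partial/\partial y_i$. It shows that $aS_i$, and hence $aQ_i^u$, has coefficients in $\mathbb Z[u]_{(p)}$.

The integer vectors of $\mathcal V$ map onto a lattice in $\mathcal V/\mathcal K$. In a basis of this lattice, the coordinates of $a[Q]$ lie in $\mathbb Q\cap\mathbb Z[u]_{(p)}=\mathbb Z_{(p)}$ for every $p$. Thus **$a[Q]$ has a representative $Q'$ with integer coefficients.**

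### 6.2. The infinite place

Put $L=(n+2)sD$ and $\ell=\log(2nD)$. Both $\mathrm{Ch}_W$ and $R_*$ have degree at most $L$, and $\log L=O(\ell)$. Write $|\cdot|$ for the maximum norm of a vector or matrix.

We need an elementary fact. Suppose that $P$ has degree at most $L$, and that $|P|$ attains its maximum on the closed unit polydisc at $z^*$. Then
$$|P(z)|\ge\tfrac12|P(z^*)|\qquad\text{if }|z-z^*|\le1/(8L).\tag{8}$$
Indeed, $|P|\le3|P(z^*)|$ on the polydisc of radius $1+1/L$. Schwarz's lemma then gives $|P(z)-P(z^*)|\le4L|z-z^*|\,|P(z^*)|$.

Choose $u^*$ maximizing $|\mathrm{Ch}_W|$ on the unit polydisc. By (8) and (6), every $u$ with $|u-u^*|\le1/(16L)$ is admissible and satisfies
$$|v|\le16L\,|uv|\qquad(v\in W).\tag{9}$$
Translation does not change the top-degree coefficients of $R_*$, which are integers. By Cauchy's inequality, we can therefore fix such a $u$ with
$$|R_*(u_1,\dots,u_{n+1})|\ge(16L)^{-(n+1)D}.$$

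Now apply (8) to $y\mapsto R_*(\hat u)$, whose value at $y=(1,0,\dots,0)$ we have just bounded below. We obtain a polydisc $\Omega$ of radius $1/(8L)$, with centre $y^*$ in the unit polydisc, on which $|R_*(\hat u)|\ge\frac12(16L)^{-(n+1)D}$. By (9) and (7), almost everywhere on the preimage of $\Omega$ in $W$,
$$|\zeta|\le32L,\qquad\log^+|\theta|=O(D\kappa+nD\ell).\tag{10}$$

Fix $\chi$ with $|\chi|\le1$, and write
$$G\Delta_i\,d\zeta\wedge dz=P_i(\zeta,\theta)\,d\zeta\wedge d\theta.$$
The polynomial $P_i$ has degree less than $s$ in $\theta$, and degree $O(e+sD)$ in $\zeta$. By the Cauchy–Binet formula,
$$\log\|P_i\|\le h(g)+\sum_j\log(1+d\|f_j\|)+O(n\log(2n)).$$
Put $\Xi=sD\kappa+(e+snD)\ell$. On the region (10), we have $\log|P_i|\le h(g)+O(\Xi)$. The volume of that region is at most $\exp O(\Xi)$.

The map $u:W\to\mathbb A^{n+2}$ has at most $sD$ sheets, and $(\zeta,\theta)$ are birational coordinates on $W$. The Cauchy–Schwarz inequality and a change of variables give
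$$\int_\Omega|S_i(y,\chi)|^2\,dV(y)\le sD\int_{\text{region (10)}}|P_i|^2\,dV(\zeta,\theta)\le\|g\|^2\exp O(\Xi).$$

The monomials in $y-y^*$ are orthogonal on $\Omega$, and $\deg S_i\le N\le e+2sD$. Passing from this $L^2$ bound to the value at $y=u(\chi,0)$ therefore costs a factor at most $\exp O((N+n)\ell)$. Thus $|Q_i^u|\le\|g\|\exp O(\Xi)$ on the unit polydisc. By Cauchy's inequality,
$$\|Q_i^u\|\le\|g\|\exp O(\Xi).\tag{11}$$

### 6.3. Rounding

Let $k_1,k_2,\dots$ be the monomial multiples of Koszul relations that span $\mathcal K$. There are at most $s^2(n+1)^N$ of them. With $u$ as in (11), we can write
$$Q'-a\operatorname{Re}Q^u=\sum_jc_jk_j,\qquad c_j\in\mathbb R,$$
where the real part is taken coefficientwise. Put
$$Q=Q'-\sum_j\lfloor c_j\rfloor k_j=a\operatorname{Re}Q^u+\sum_j(c_j-\lfloor c_j\rfloor)k_j.$$
The first expression shows that $Q$ has integer coefficients and that $\sum_iQ_iF_i=aG$. The second shows that $h(Q_i)\le h(g)+O(\Xi)$. Setting $q_i(x)=Q_i(1,x)$ proves Theorem B. ∎

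## 7. Proof of Theorem C

For $s\le n$, apply Theorem B. Assume now that $s>n$.

Let $Y\subset\mathbb A^n\times\mathbb P^{s-1}$ be the blow-up of $I$, with exceptional divisor $Y_0$, which may be empty. The affine cone over $Y$ is the closure of the image of $(x,z)\mapsto(x,zf(x))$, so it has degree at most $(d+1)^{n+1}$. The cone over $Y_0$ is a union of components of its intersection with $\{f_1=0\}$. By Bézout's inequality, the sections of $Y$ and $Y_0$ by any linear subspace of $\mathbb P^{s-1}$ have at most $(d+1)^{n+2}$ components in total.

Choose linear forms $c_1,\dots,c_n,c_0$ on $\mathbb P^{s-1}$ successively. Require each to be not identically zero on $Y$, nor on any component of the sections of $Y$ and $Y_0$ by the preceding forms. Each requirement excludes a proper linear subspace of forms. So the coefficients can be taken to be integers between $0$ and $(d+1)^{n+2}+1$.

Put $f_i'=c_i(f_1,\dots,f_s)$ and $I'=(f_1',\dots,f_n')$. Then $f_i'\neq0$ and
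$$h(f_i')\le h+\log s+O(n\log(2d)).$$
If some $f_i'$ is constant, take $a=|f_i'|$ and the theorem follows. Assume otherwise. Counting dimensions gives two facts.

* The set $Z=V(I')\setminus V(I)$ is finite, and $f_0'$ has no zero on it.
* The forms $c_1,\dots,c_n$ have no common zero on $Y_0$. Hence $I\mathcal O_Y=I'\mathcal O_Y$ above a neighbourhood of $V(I)$. On that neighbourhood, $\overline{I^n}=\overline{I'^{\,n}}$.

Let $\Delta(x',x)$ be a Bezoutian of $f_1',\dots,f_n'$, and put
$$P(x)=\sum_{\xi\in Z}\operatorname{Res}_{x'=\xi}\begin{bmatrix}\Delta(x',x)\,dx'/f_0'(x')\\ f_1'(x'),\dots,f_n'(x')\end{bmatrix}.$$
This polynomial has degree at most $n(d-1)$.

We claim that $f_0'P\equiv1\pmod{I'\mathcal O_\xi}$ for each $\xi\in Z$. The term at $\xi$ is congruent to $1/f_0'$ by the local Bergman–Weil formula. The other terms are congruent to zero, because each $x_j'-x_j$ annihilates $\Delta$ modulo the $f_i'(x')$ and $f_i'(x)$, $1\le i\le n$.

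Apply Theorem A, with $X=\mathbb A^n$ and $\alpha=0$, to the coefficients of $P$. It gives a positive integer $b$ with $bP\in\mathbb Z[x]$ and $\log b,\ h(bP)\le O(\Lambda)$.

The polynomial $g'=b(1-f_0'P)g$ satisfies the hypothesis of Theorem B for $I'$: condition 1 holds on $Z$, and condition 2 holds on $V(I)$. We obtain $a'g'=\sum_{i=1}^nq_i'f_i'$, and hence
$$a'b\,g=\sum_{i=1}^nq_i'f_i'+a'(bP)g\,f_0'.$$
Take $a=a'b$, which is independent of $g$, and substitute $f_i'=c_i(f)$. We have $\deg g'\le e+(n+1)d$ and $h(g')\le h(g)+O(\Lambda)$. The bounds of Theorem B now give the asserted bounds. ∎

## 8. Sharpness

In these examples, $H$ is a positive integer tending to infinity.

**Theorem A.** Let $n,d\ge2$. On $\mathbb A^{n+1}$, take
$$f_i=x_i^d-x_{i+1}\ \ (i<n),\qquad f_n=x_n^d-H(x_1\cdots x_n)^{d-1},\qquad f_{n+1}=x_1x_{n+1}-1.$$
Here $D\kappa\sim2d^{n-1}\log H$ and $\sigma\le2nd$. Eliminating the other variables turns $f_n$ into $x_1^{d^n-1}(x_1-H)$. For $\alpha=k\mathbf e_n$, the global residue of $x_n^e\,dx$ is therefore
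$$\pm\binom{ed^{n-1}-1-(k+1)(d^n-1)}{k}\,H^{\,ed^{n-1}-(k+1)d^n}.$$
Taking $e=0$ shows that the term $(|\alpha|+r)\sigma D\kappa$ is necessary up to a factor $O(n^2)$. Taking $k=0$ and $e\geq2d$ shows that the term $eD\kappa$ is necessary.

The degree of $X$ must also appear in $\sigma$. The plane curve $x_1x_2^{\delta-1}=x_2-H$ has height $\log H+O(1)$, and on it the residue of $dx_2$ with respect to $x_1$ is $H^{\delta-1}$.

**Theorem B.** We use the Masser–Philippon example, in the form given in [KPS]:
$$x_1^d,\quad x_1x_n^{d-1}-x_2^d,\quad\dots,\quad x_{n-2}x_n^{d-1}-x_{n-1}^d,\quad x_{n-1}x_n^{d-1}-H.$$
Restrict an identity $a=\sum q_if_i$ to the curve defined by the last $n-1$ equations. This gives $H^{d^{n-1}}\mid a$ and $\deg q_1\ge d^n-d$. Theorem B gives $\log a=O(n^2d^{n-1}\log H)$.

**Theorem C.** For the $n+1$ polynomials
$$x_1-H,\quad x_2-x_1^d,\quad\dots,\quad x_n-x_{n-1}^d,\quad x_n^d$$
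and $g=1$, every denominator is divisible by $H^{d^n}$ [DKS]. Theorem C gives $\log a=O(n^3d^n\log H)$.

We do not claim that the polynomial factors in $n$, or the terms independent of the heights, are optimal.
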